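\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\n}{\nabla}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Mod}{\operatorname{Mod}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Joint plurisubharmonicity and a minimum principle]{Joint plurisubharmonicity and a minimum principle for the energy function on Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

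\begin{abstract}
Let $E(z,Y)$ be the energy of the harmonic map, in a fixed homotopy class, from a compact K\"ahler manifold $\mc X_z$ varying in a holomorphic family to a hyperbolic surface $Y$ varying in Teichm\"uller space. We compute the second variation of $E$ when the domain and the target move simultaneously, and write it as a sum of non-negative terms. It follows that $\log E$ is plurisubharmonic in $(z,Y)$, and that $E^{1/2}$ is subharmonic whenever $z$ moves holomorphically and $Y$ moves harmonically for the Weil-Petersson metric. This leads to a minimum principle: $\min_Y E(z,Y)$ is plurisubharmonic in $z$. As an application we prove a Siu-Beauville theorem for families. Over a compact or quasi-projective base, a smooth surface bundle with infinite monodromy which is fiberwise dominated by a K\"ahler family is itself a holomorphic family, and the dominating map can be taken holomorphic. We also characterize the surface bundles over hyperbolic surfaces, with infinite monodromy, that are dominated by compact K\"ahler manifolds.
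\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\mc T$ be the Teichm\"uller space of a closed oriented surface $\Sigma$ of genus at least two. Two kinds of convexity are used to study it. Plurisubharmonic functions control its complex analysis, and functions that are convex along Weil-Petersson geodesics or earthquakes produce distinguished hyperbolic metrics as their minima. Geodesic length functions have both properties. With them Kerckhoff \cite{Ker} solved the Nielsen realization problem, and Wolpert \cite{Wolpert} showed that $\mc T$ is geodesically convex and gave a new proof that it is Stein.

The energy of a harmonic map depends on a domain and a target, and there is a theory for each of the two variables. For a fixed Riemannian domain and a target varying in $\mc T$, the convexity of the energy along Weil-Petersson geodesics is due to Yamada \cite{Yam}. Kim, Wan and Zhang \cite{KWZ1} gave a corrected proof, and showed that the logarithm of the energy is strictly plurisubharmonic. For a fixed target and a varying Riemann surface as domain, plurisubharmonicity was proved by Tromba \cite{Tro} for maps homotopic to the identity, and by Toledo \cite{Tol} for all targets of non-positive Hermitian sectional curvature. Toledo's theorem was sharpened in \cite{KWZ2} and extended to families of K\"ahler manifolds by Huang \cite{Hua}. Both settings are studied along Teichm\"uller geodesics in \cite{KWZ3}.

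In all of these results one of the two variables is frozen, so they give no information on the mixed second derivatives. These derivatives are needed as soon as one compares two families, or lets the domain select its own best target. In this paper we compute the second variation in both variables at once. It turns out that, for K\"ahler domains, plurisubharmonicity in the domain, plurisubharmonicity in the target and convexity in the target are three cases of a single inequality.

By a \emph{K\"ahler family} we mean a proper holomorphic submersion $\pi:\mc X\to B$, with connected base and connected fibers $\mc X_z$ of dimension $n\geq 1$, together with a closed real $(1,1)$-form $\omega$ on $\mc X$ which is positive on the fibers. Smooth projective families and the Teichm\"uller curve are examples. Fix a homotopy class $[u_0]$ of maps $\mc X_z\to\Sigma$ which is locally constant in $z$. We always assume that $(u_0)_*\pi_1(\mc X_z)$ is non-abelian. For $z\in B$ and $Y=(\Sigma,h)\in\mc T$ the class contains a unique harmonic map $u:\mc X_z\to Y$, and
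\begin{equation}\label{energy}
E(z,Y)=\frac12\int_{\mc X_z}\operatorname{Tr}(u^*h)\,\frac{\omega^n}{n!}=E^+(z,Y)+E^-(z,Y)
\end{equation}
is a smooth positive function on $B\times \mc T$. Here $E^+=\|\p u\|^2$ and $E^-=\|\pb u\|^2$. The difference $\kappa=E^+-E^-$ is a constant, and $E^-$ vanishes exactly when $u$ is holomorphic.

The first main result is the following.

\begin{thm}\label{thmA}
Let $\pi:\mc X\to B$ be a K\"ahler family.
\begin{enumerate}
\item[(i)] The functions $\log E^-$, $\log E$ and $-E^{-1/8}$ are plurisubharmonic on $B\times\mc T$.
\item[(ii)] Let $s\mapsto z(s)$ be a holomorphic map from a disc to $B$, and let $s\mapsto Y(s)$ be a map from the same disc to $\mc T$ which is harmonic for the Weil-Petersson metric. Then $E(z(s),Y(s))^{1/2}$ is subharmonic.
\end{enumerate}
\end{thm}

If $Y$ is constant, (ii) gives the theorems of Toledo and Huang for surface targets. If $z$ is constant and $Y(s)=\gamma(\re s)$ for a geodesic $\gamma$, it gives Weil-Petersson convexity. The two hypotheses in (ii) cannot be made symmetric. When $B$ is a Teichm\"uller space, a sum of functions $E(\cdot,Y_i)$ can have an unstable critical point \cite{Mar1,MSS}, so (ii) fails if $z(s)$ is only assumed to be harmonic.

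A minimum of plurisubharmonic functions is rarely plurisubharmonic, even under a convexity assumption. For instance $|w|^2+2\re(zw)$ is plurisubharmonic on $\mb C^2$ and strictly convex in $w$, but its minimum over $w$ is $-|z|^2$. Kiselman's minimum principle \cite{Kis} avoids this by assuming invariance under imaginary translations. The energy has no such symmetry, but it satisfies a minimum principle all the same.

\begin{thm}\label{thmB}
Suppose that $(u_0)_*\pi_1(\mc X_z)$ has finite index in $\pi_1(\Sigma)$. Then $E(z,\cdot)$ has a unique minimum point $Y_*(z)$, which depends smoothly on $z$. Put
\[
m(z)=\min_{Y\in\mc T}E(z,Y),\qquad m^\pm(z)=E^\pm(z,Y_*(z)).
\]
\begin{enumerate}
\item[(i)] The function $-1/m$ is plurisubharmonic on $B$. Hence so are $\log m$ and $m$.
\item[(ii)] If $\kappa>0$, then $\log(m^-/m^+)$ is a negative plurisubharmonic function, or is identically $-\infty$. It equals $-\infty$ exactly at those $z$ for which $[u_0]$ contains a holomorphic map from $\mc X_z$ to some $Y\in\mc T$.
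\item[(iii)] If $m$ is constant, then either $Y_*$ is constant or, for one of the two orientations of $\Sigma$, the map $Y_*$ and all the harmonic maps $\mc X_z\to Y_*(z)$ are holomorphic.
\end{enumerate}
\end{thm}

In the solution of the Nielsen problem, the minimum of a convex function realizes a finite group of mapping classes by automorphisms of a Riemann surface. Here the minimum $Y_*$ realizes an infinite group of mapping classes by a holomorphic family. Call $B$ \emph{Liouville} if every plurisubharmonic function on $B$ that is bounded above is constant. Compact complex manifolds and their Zariski open subsets are Liouville, and in particular so are smooth quasi-projective varieties.

\begin{thm}\label{thmC}
Let $\mc X\to B$ be a K\"ahler family over a Liouville manifold, and let $\mc Y\to B$ be a smooth fiber bundle with fiber $\Sigma$ and infinite monodromy group. Let $F:\mc X\to\mc Y$ be a continuous map over $B$ such that $F_*\pi_1(\mc X_z)$ has finite index in $\pi_1(\mc Y_z)$. Then $\mc Y$ has a complex structure for which $\mc Y\to B$ is a holomorphic family of Riemann surfaces, and there is a holomorphic map $\mc X\to\mc Y$ over $B$ which is homotopic to $F$ on every fiber.
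\end{thm}

Note that $\mc Y$ and $F$ are purely topological data. For a single compact K\"ahler manifold, the theorem of Siu and Beauville \cite{Siu2}, \cite[Theorem 2.11]{ABCKT} produces from a surface group quotient a holomorphic map to a curve, in general of larger genus. By Theorem \ref{thmC}, in a family an invariant quotient with infinite monodromy is \emph{itself} induced by a holomorphic map; see Remark \ref{remgroup}. Product families show that the hypothesis on the monodromy is necessary.

Theorem \ref{thmC} is a non-abelian counterpart of the theorem of the fixed part and the semisimplicity theorem of Hodge theory \cite{Gri,Del}. It is also an existence statement complementing the rigidity theorem of Imayoshi and Shiga \cite{IS}. Deducing rigidity from the constancy of a plurisubharmonic function is Griffiths' method; for the energy with a fixed target see Markovi\'c \cite{Mar2} and To\v si\'c \cite{Tos}. A different approach to the rigidity of families uses harmonic maps of total spaces, or harmonic maps into the Weil-Petersson completion \cite{JY,DM}. We use only harmonic maps from the fibers to closed surfaces, and therefore need neither a metric on $B$ nor a compactification of it.

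We say that a closed oriented $4$-manifold $N$ is \emph{dominated} by a manifold $K$ if some continuous map $K\to N$ is non-zero on $H^4(N,\mb R)$.

\begin{cor}\label{corD}
Let $N\to S$ be an oriented $\Sigma$-bundle with infinite monodromy over a closed oriented surface of genus at least two. Then $N$ is dominated by a compact K\"ahler manifold if and only if there are a compact Riemann surface $C$ and a smooth map $c:C\to S$ of non-zero degree such that $c^*N\to C$ is smoothly isomorphic to a holomorphic family. In this case the signature of $N$ is not zero.
\end{cor}

For example, bundles with fiber of genus two have signature zero \cite{Mey}. So no such $N$ is dominated by a compact K\"ahler manifold of any dimension.

All of these results come from one formula. Let $z(s)$ be holomorphic and let $Y(s)$ be any smooth map. At $s=0$, let $\mu$ be the Kodaira-Spencer form of the domain, and let $\nu_1,\nu_2$ be the harmonic Beltrami differentials representing $\p Y/\p s$ and $\p Y/\p\bar s$. Let $4\tau$ be the Weil-Petersson tension field of $Y(s)$, and let $W,V$ be the derivatives of the harmonic map in $s$ and $\bar s$. Put $D(\nu)=2(2-\Delta)^{-1}|\nu|^2\geq0$. Precise definitions are given in Sections \ref{sec1} and \ref{sec2}.

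\begin{thm}\label{thmE}
At $s=0$,
\begin{align*}
\frac{\p^2E^-}{\p s\p\bar s}={}&d_YE^-(\tau)+\big\|\n''W+\nu_1\ol{\p u}-\mu\,\p u\big\|^2+\big\|\n'V+\nu_2\ol{\pb u}-\mu^*\pb u\big\|^2\\
&+\frac12\big\|W\,\ol{\pb u}-\ol V\,\p u\big\|^2+\int_{\mc X_{z(0)}}\Big(D(\nu_1)|\pb u|^2+D(\nu_2)|\p u|^2\Big)\frac{\omega^n}{n!}.
\end{align*}
\end{thm}

The proof has two steps, and it does not invert the Jacobi operator. First we absorb the change of the target metric into the differential of the map, using Wolf's expansion \cite{Wolf1}. The second order term that couples the motion of the map to the motion of the target is then exact, and drops out by harmonicity. Next we differentiate twice the homotopy invariance of $E^+-E^-$, along the $\bar s$-part of the variation only. This is the device of Siu's Bochner formula \cite{Siu1} and of \cite{Tol}, now applied with a moving target. It supplies exactly the term needed to complete the square.

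Section \ref{sec1} collects what we need on K\"ahler families, hyperbolic metrics and harmonic maps. Theorems \ref{thmE} and \ref{thmA} are proved in Section \ref{sec2}, and Theorem \ref{thmB} in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorem \ref{thmC} and Corollary \ref{corD}.

\section{Preliminaries}\label{sec1}

\subsection{K\"ahler families}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$. Integrals of functions over $M$ are taken with respect to $\omega^n/n!$. For $1$-forms with values in a Hermitian line bundle we use the pointwise product
\[
(\theta,\eta)=\frac12\sum_{i=1}^{2n}\langle\theta(e_i),\eta(e_i)\rangle ,
\]
where $\{e_i\}$ is a real orthonormal frame, and we put $\|\theta\|^2=\int_M|\theta|^2$. Thus $|dw|=1$ for the standard coordinate of $\mb C$. We write $\theta=\theta'+\theta''$ and $\n=\n'+\n''$ for the decompositions into types $(1,0)$ and $(0,1)$. In a unitary frame one checks that
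\begin{equation}\label{wedge}
\big(|\theta'|^2-|\theta''|^2\big)\frac{\omega^n}{n!}=\frac{\sqrt{-1}}2\,\theta\wedge\bar\theta\wedge\frac{\omega^{n-1}}{(n-1)!}.
\end{equation}

Consider a K\"ahler family over a small disc $\mb D$ with coordinate $s$, and let $M=\mc X_0$. A smooth trivialization $\mc X\cong M\times\mb D$ turns it into a family of complex structures $J_s$ on $M$. The $(1,0)$-forms of $J_s$ are the forms $\alpha+\mu_s\alpha$, $\alpha\in\Lambda^{1,0}M$, for a bundle map $\mu_s:\Lambda^{1,0}M\to\Lambda^{0,1}M$ with $\mu_0=0$. If $Z=Z^j\p/\p w^j$ is a vector field of type $(1,0)$, we regard $\pb Z$ as the bundle map $dw^j\mapsto\pb Z^j$.

\begin{lemma}\label{triv}
The trivialization can be chosen so that the restriction of $\omega$ to $M\times\{s\}$ is independent of $s$, and
\[
\p_{\bar s}\mu_s|_{s=0}=0,\qquad \p_s\p_{\bar s}\mu_s|_{s=0}=\pb Z
\]
for a smooth vector field $Z$ of type $(1,0)$ on $M$.
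\end{lemma}

\begin{proof}
The $\omega$-orthogonal complement of the vertical tangent bundle is a horizontal distribution. It is a complex subbundle, since $\omega$ has type $(1,1)$. Its parallel transport preserves the restriction of $\omega$ to the fibers, since $d\omega=0$. We trivialize $\mc X$ by parallel transport along the rays from $0$. Along $M\times\{0\}$ the vector $\p/\p\bar s$ is then horizontal, and so it has type $(0,1)$ on $\mc X$.

Let $(s,w^1,\dots,w^n)$ be local holomorphic coordinates on $\mc X$, and view $w^j$ as a function on $M\times\mb D$. By the above, $\p_{\bar s}w^j=0$ at $s=0$. With $\p,\pb$ the operators of $M$, we have
\[
\pb w^j=\mu_s\,\p w^j .
\]
Applying $\p_{\bar s}$ at $s=0$ gives $\p_{\bar s}\mu_s=0$. Applying $\p_s\p_{\bar s}$ at $s=0$ then gives $\pb Z^j=(\p_s\p_{\bar s}\mu_s)\,dw^j$, where $Z^j=\p_s\p_{\bar s}w^j|_{s=0}$. If $\tilde w=f(s,w)$ are other holomorphic coordinates, then $\p_{\bar s}\tilde w^k=(\p f^k/\p w^j)\,\p_{\bar s}w^j$. Hence $\tilde Z^k=(\p f^k/\p w^j)Z^j$, and the $Z^j$ define a global vector field.
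\end{proof}

We use this trivialization from now on, and put $\mu=\p_s\mu_s|_{s=0}$. A star denotes the pointwise adjoint for the metric of $M$.

\begin{lemma}\label{norm}
Let $\theta$ be a $1$-form on $M$ with values in a Hermitian line bundle. The squared norm of its $(0,1)$-part for the K\"ahler structure $(\omega,J_s)$ is
\[
\Big((1-\mu_s\mu_s^*)^{-1}(\theta''-\mu_s\theta'),\ \theta''-\mu_s\theta'\Big),
\]
where the types and the product in this expression refer to $J_0$.
\end{lemma}

\begin{proof}
By (\ref{wedge}), the Hermitian form $k(\theta)=|\theta''|^2-|\theta'|^2$ is the same for all $J_s$. The $(0,1)$-forms of $J_s$ are the $k$-orthogonal complement of its $(1,0)$-forms, and on them $k$ is the squared norm. Hence they are the forms $\mu_s^*\beta+\beta$ with $\beta\in\Lambda^{0,1}M$. Write $\theta=(\alpha+\mu_s\alpha)+(\mu_s^*\beta+\beta)$. Then
\[
\theta''-\mu_s\theta'=(1-\mu_s\mu_s^*)\beta,\qquad k(\mu_s^*\beta+\beta)=\big(\beta,(1-\mu_s\mu_s^*)\beta\big),
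\]
and the lemma follows.
\end{proof}

\subsection{Hyperbolic metrics}\label{subhyp}
Let $Y=(\Sigma,h_0)$, where $h_0=\rho|dv|^2$ has curvature $-1$. Let $\Delta=4\rho^{-1}\p_v\p_{\bar v}$, and let $dA$ be the area form. We regard the real tangent bundle $TY$ as a Hermitian line bundle. The tangent space $T_Y\mc T$ consists of the harmonic Beltrami differentials $\nu=\bar q/\rho$, where $q\,dv^2$ is holomorphic. Such a $\nu$ acts on $TY$ as the antilinear map $\xi\mapsto\nu\bar\xi$. Since $q$ is holomorphic, the covariant derivative of $\nu$ is antilinear in the direction of differentiation. So there is a tensor $\nu_{;\bar v}$ with
\begin{equation}\label{codazzi}
\n_\xi\nu=\nu_{;\bar v}\,\bar\xi\qquad(\xi\in TY).
\end{equation}
The Weil-Petersson norm is given by $\|\nu\|_{WP}^2=\int_Y|\nu|^2dA$. We put
\[
D(\nu)=2(2-\Delta)^{-1}|\nu|^2,\qquad\text{so that}\qquad\int_YD(\nu)\,dA=\|\nu\|_{WP}^2 .
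\]

\begin{lemma}[{\cite[Lemma 5.1]{Wolf2}}]\label{third}
One has $D(\nu)\geq\frac13|\nu|^2$. If $\nu\neq0$, then $D(\nu)>0$ everywhere.
\end{lemma}

\begin{proof}
Away from the zeros of $\nu$ we have $\Delta\log|\nu|^2=-4$. Hence $\Delta|\nu|^2\geq-4|\nu|^2$ on $Y$, which gives $(2-\Delta)(D(\nu)-\frac13|\nu|^2)\geq0$. The first claim follows from the maximum principle. The second follows from the strong maximum principle applied to $(2-\Delta)D(\nu)=2|\nu|^2$.
\end{proof}

We use Wolf's description of the hyperbolic metrics near $h_0$; see \cite{Wolf1} and \cite[(3.4)]{Wolf2}. For small $\nu$, let $H_\nu$ be the solution near $1$ of $\Delta\log H=2H-2|\nu|^2/H-2$. It depends smoothly on $\nu$, and
\begin{equation}\label{wolf}
h_\nu=\rho H_\nu\,\big|dv+H_\nu^{-1}\nu\,d\bar v\big|^2,\qquad H_\nu=1+D(\nu)+O(\|\nu\|^4),
\end{equation}
is a hyperbolic metric on $\Sigma$. The map
\begin{equation}\label{Theta}
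\Theta_\nu\xi=H_\nu^{1/2}\xi+H_\nu^{-1/2}\nu\bar\xi=\xi+\nu\bar\xi+\tfrac12D(\nu)\xi+O(\|\nu\|^3)
\end{equation}
is an orientation preserving isometry of bundles from $(T\Sigma,h_\nu)$ to $(T\Sigma,h_0)$. It is therefore an isomorphism of Hermitian line bundles.

The Beltrami coefficient of $h_\nu$ is $\nu+O(\|\nu\|^3)$. So the chart $\nu\mapsto[h_\nu]$ of $\mc T$ agrees to second order at $0$ with the Bers chart, which sends $\nu$ to the complex structure with Beltrami coefficient $\nu$. The Bers chart is holomorphic, and by Ahlfors \cite{Ahl} the Weil-Petersson Christoffel symbols vanish at its origin. Let $Y(s)=[h_{\nu_s}]$ be a smooth map with $\nu_0=0$, and put
\begin{equation}\label{nus}
\nu_1=\p_s\nu_s|_{s=0},\qquad\nu_2=\p_{\bar s}\nu_s|_{s=0},\qquad\tau=\p_s\p_{\bar s}\nu_s|_{s=0}.
\end{equation}
Then $\nu_1$ and $\nu_2$ represent $\p Y/\p s$ and $\p Y/\p\bar s$, and $4\tau$ is the tension field of $Y(s)$ at $0$. In particular $\tau=0$ if $Y(s)$ is harmonic, and $\nu_2=\tau=0$ if $Y(s)$ is holomorphic.

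\subsection{Harmonic maps}
For a smooth map $u:M\to Y$, the differential $du$ is a $1$-form with values in the Hermitian line bundle $L=u^*TY$, which carries the pulled back connection $\n$. We write $\p u=(du)'$ and $\pb u=(du)''$. With our normalization the energy of $u$ is $\|du\|^2=\|\p u\|^2+\|\pb u\|^2$. By (\ref{wedge}),
\begin{equation}\label{kappa}
\|\p u\|^2-\|\pb u\|^2=\int_Mu^*dA\wedge\frac{\omega^{n-1}}{(n-1)!}=:\kappa .
\end{equation}
This is Lichnerowicz's homotopy invariant. All hyperbolic metrics on $\Sigma$ have the same area, so $\kappa$ does not depend on the target metric. In a K\"ahler family it does not depend on $z$ either, because $\omega$ is closed.

\begin{thm}\label{known}
Suppose that $(u_0)_*\pi_1(M)$ is non-abelian.
\begin{enumerate}
\item[(i)] \textup{(\cite{ES,Har,EL})} There is a unique harmonic map $u:M\to Y$ homotopic to $u_0$. It depends smoothly on the metrics of the domain and of the target.
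\item[(ii)] \textup{(\cite{ES})} One has $\sup_M|du|^2\leq C\|du\|^2$, where $C$ depends only on the Riemannian manifold $M$.
\item[(iii)] \textup{(\cite{Siu1,Sam})} The map $u$ is pluriharmonic: if $\p u=a_j\,dw^j$ in holomorphic coordinates, then $\n''a_j=0$.
\end{enumerate}
\end{thm}

By (\ref{kappa}), a harmonic map is critical for $\|\p u\|^2$ and for $\|\pb u\|^2$ separately. Varying it in the directions $\eta$ and $\sqrt{-1}\,\eta$, we get
\begin{equation}\label{orth}
\int_M(\n'\eta,\p u)=\int_M(\n''\eta,\pb u)=0\qquad\text{for all }\eta\in C^\infty(M,L).
\end{equation}

\section{Variations of energy in the domain and the target}\label{sec2}

Let $z(s)$ be a holomorphic map and $Y(s)$ a smooth map from a small disc to $B$ and to $\mc T$ respectively. We pull the family back to the disc, trivialize it as in Lemma \ref{triv}, and write $Y(s)=[h_{\nu_s}]$ as in Subsection \ref{subhyp}. Let $u_s:(M,\omega,J_s)\to(\Sigma,h_{\nu_s})$ be the harmonic maps, and put
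\[
u=u_s|_{s=0},\qquad a=\p u,\qquad b=\pb u .
\]
Using the exponential map of $h_0$, write $u_s=\exp_u\xi_s$, where $\xi_s\in C^\infty(M,L)$ and $\xi_0=0$. Put
\[
W=\p_s\xi_s|_{s=0},\qquad V=\p_{\bar s}\xi_s|_{s=0}.
\]
Functions and tensors on $Y(0)$ are pulled back by $u$ without change of notation. Products such as $WV\bar a$ or $\ol Va$ are computed in a unit frame of $L$, and do not depend on this frame. Note that $\bar a$ has type $(0,1)$ and $\bar b$ has type $(1,0)$.

\subsection{The first variation}
Let $\xi$ be a small section of $L$ and $\nu$ a small harmonic Beltrami differential. Let $\Pi$ denote parallel transport for $h_0$ from $\exp_u\xi$ back to $u$ along the geodesics $t\mapsto\exp_u(t\xi)$. Define the $L$-valued $1$-form
\[
\theta(\xi,\nu)=\Pi\,\Theta_\nu\,d(\exp_u\xi).
\]
Since $\Pi\Theta_\nu$ is an isomorphism of Hermitian line bundles, the partial energies of the map $\exp_u\xi:M\to(\Sigma,h_\nu)$ are the squared $L^2$-norms of the $(1,0)$- and $(0,1)$-parts of $\theta(\xi,\nu)$. This holds for every K\"ahler structure on $M$.

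\begin{lemma}\label{expand}
Up to terms of third order in $(\xi,\nu)$,
\[
\theta(\xi,\nu)=du+\big(\n\xi+\nu\,\ol{du}\big)+\n(\nu\bar\xi)+\frac14\big(|\xi|^2du-\xi^2\,\ol{du}\big)+\frac12D(\nu)\,du .
\]
\end{lemma}

\begin{proof}
For $e\in TM$ we have $d(\exp_u\xi)(e)=X(1)$, where $X(t)$ is the Jacobi field along $\exp_u(t\xi)$ with $X(0)=du(e)$ and $\dot X(0)=\n_e\xi$. In a parallel unit frame, the Jacobi equation in curvature $-1$ reads
\[
\ddot X=|\xi|^2X-\re(X\bar\xi)\,\xi=\tfrac12\big(|\xi|^2X-\xi^2\ol X\big).
\]
Hence, up to third order,
\[
\Pi\,d(\exp_u\xi)=du+\n\xi+\tfrac14\big(|\xi|^2du-\xi^2\,\ol{du}\big).
\]
By (\ref{codazzi}), the value of $\nu$ at $\exp_u\xi$, transported back to $u$, is $\nu+\nu_{;\bar v}\bar\xi$ up to third order. Substituting into (\ref{Theta}), we obtain the stated formula with
\[
\nu\,\n\bar\xi+\nu_{;\bar v}\,\bar\xi\,\ol{du}
\]
in place of $\n(\nu\bar\xi)$. By (\ref{codazzi}) again, the pulled back tensor $\nu$ has covariant derivative $\n\nu=\nu_{;\bar v}\,\ol{du}$ on $M$. So the two expressions agree.
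\end{proof}

We apply the lemma to $\theta_s=\theta(\xi_s,\nu_s)$. In what follows, dots stand for multiples of $s^2$ and $\bar s^2$ and for terms of order $|s|^3$. They contribute neither to $\p_s$ nor to $\p_s\p_{\bar s}$ at $0$. We get
\begin{equation}\label{thetas}
\theta_s=du+sP_1+\bar sP_2+|s|^2Q+\cdots,
\end{equation}
where
\begin{gather}
P_1=\n W+\nu_1\ol{du},\qquad P_2=\n V+\nu_2\ol{du},\notag\\
Q=\n\eta+\tau\,\ol{du}+\frac14\big(|W|^2+|V|^2\big)du-\frac12WV\,\ol{du}+\frac12\big(D(\nu_1)+D(\nu_2)\big)du,\label{Q}
\end{gather}
and $\eta=\p_s\p_{\bar s}\xi_s|_{s=0}+\nu_1\ol W+\nu_2\ol V$. By Lemmas \ref{triv} and \ref{norm},
\begin{equation}\label{Eminus}
E^-(z(s),Y(s))=\|\sigma_s\|^2+|s|^2\|\mu^*b\|^2+O(|s|^3),
\end{equation}
where
\begin{equation}\label{sigma}
\sigma_s=\theta_s''-\mu_s\theta_s'=b+s(P_1''-\mu a)+\bar sP_2''+|s|^2\big(Q''-\mu P_2'-(\pb Z)a\big)+\cdots.
\end{equation}

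\begin{prop}\label{first}
Put
\begin{equation}\label{xy}
x=-\int_M(\mu a,b),\qquad y_k=\int_M(\nu_k\bar a,b)\quad(k=1,2).
\end{equation}
Then $\p_sE^-=x+y_1+\bar y_2$ at $s=0$. The differential of $E^-$ in the target variable is
\begin{equation}\label{dY}
d_YE^-(\nu)=2\re\int_M(\nu\bar a,b).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{Eminus}) and (\ref{sigma}), $\p_sE^-=\int_M(P_1''-\mu a,b)+\int_M(b,P_2'')$. The terms containing $\n''W$ and $\n''V$ vanish by (\ref{orth}). For (\ref{dY}), take $z$ constant and $\nu_s=(\re s)\nu$.
\end{proof}

\subsection{The second variation}
In (\ref{sigma}) the form $\mu$ is coupled with $P_2'$, whereas the square that occurs in $\|\sigma_s\|^2$ is that of $P_2''$. The next lemma exchanges one for the other.

\begin{lemma}\label{null}
We have
\[
\|P_2''\|^2=\|P_2'\|^2+\int_M\Big(\frac12|V|^2+D(\nu_2)\Big)\big(|a|^2-|b|^2\big).
\]
\end{lemma}

\begin{proof}
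Consider the auxiliary maps $\exp_u(\bar sV):(M,\omega,J_0)\to(\Sigma,h_{\bar s\nu_2})$. They need not be harmonic, but they are homotopic to $u$ and their targets are hyperbolic. So (\ref{kappa}) shows that $\vartheta_s=\theta(\bar sV,\bar s\nu_2)$ satisfies $\|\vartheta_s'\|^2-\|\vartheta_s''\|^2=\kappa$ for all small $s$. By Lemma \ref{expand},
\[
\vartheta_s=du+\bar sP_2+|s|^2\Big(\n(\nu_2\ol V)+\big(\tfrac14|V|^2+\tfrac12D(\nu_2)\big)du\Big)+\cdots.
\]
The coefficient of $|s|^2$ in $\|\vartheta_s'\|^2-\|\vartheta_s''\|^2$ must vanish. The term $\n(\nu_2\ol V)$ does not contribute to it, by (\ref{orth}). What remains is the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Taking the coefficient of $|s|^2$ in (\ref{Eminus}), we find
\begin{equation}\label{raw}
\p_s\p_{\bar s}E^-=\|P_1''-\mu a\|^2+\|P_2''\|^2+\|\mu^*b\|^2+2\re\int_M\big(Q''-\mu P_2'-(\pb Z)a,\ b\big).
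\end{equation}
By Theorem \ref{known} (iii) we have $(\pb Z)a=a_j\pb Z^j=\n''(a_jZ^j)$, so this term drops out by (\ref{orth}). From (\ref{Q}), (\ref{orth}) and (\ref{dY}),
\begin{equation}\label{Qterm}
\begin{split}
2\re\int_M(Q'',b)={}&d_YE^-(\tau)-\re\int_M(WV\bar a,b)\\
&+\int_M\Big(\frac12|W|^2+\frac12|V|^2+D(\nu_1)+D(\nu_2)\Big)|b|^2.
\end{split}
\end{equation}
By Lemma \ref{null},
\begin{equation}\label{square}
\begin{split}
\|P_2''\|^2&+\|\mu^*b\|^2-2\re\int_M(\mu P_2',b)\\
&=\|P_2'-\mu^*b\|^2+\int_M\Big(\frac12|V|^2+D(\nu_2)\Big)\big(|a|^2-|b|^2\big).
\end{split}
\end{equation}
When (\ref{Qterm}) and (\ref{square}) are added, the terms $(\frac12|V|^2+D(\nu_2))|b|^2$ cancel. Moreover, pointwise,
\[
\frac12|W|^2|b|^2+\frac12|V|^2|a|^2-\re(WV\bar a,b)=\frac12\big|W\bar b-\ol Va\big|^2 .
\]
Thus (\ref{raw}) becomes
\begin{equation}\label{main}
\p_s\p_{\bar s}E^-=d_YE^-(\tau)+\|P_1''-\mu a\|^2+\|P_2'-\mu^*b\|^2+\frac12\|W\bar b-\ol Va\|^2+I,
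\end{equation}
where
\begin{equation}\label{I}
I=\int_M\big(D(\nu_1)|b|^2+D(\nu_2)|a|^2\big)\geq0 .
\end{equation}
Since $P_1''=\n''W+\nu_1\bar a$ and $P_2'=\n'V+\nu_2\bar b$, this is the formula of Theorem \ref{thmE}.
\end{proof}

\subsection{Plurisubharmonicity and convexity}
We now compare the second variation with the first.

\begin{lemma}\label{CS}
Suppose that $d_YE^-(\tau)=0$. Then $\p_s\p_{\bar s}E^-\geq I$ at $s=0$. If moreover $E^+$ and $E^-$ are positive there, then
\begin{gather}
\p_s\p_{\bar s}E^-\geq\frac{|x+y_1|^2}{E^-}+\frac{|x+\bar y_2|^2}{E^+}+I,\label{CS1}\\
I\geq\frac{|y_1|^2}{3E^+}+\frac{|y_2|^2}{3E^-}.\label{CS2}
\end{gather}
\end{lemma}

\begin{proof}
The first claim is immediate from (\ref{main}). By (\ref{orth}) and the pointwise identity $(\nu_2\bar b,a)=(\nu_2\bar a,b)$,
\[
\int_M(P_1''-\mu a,b)=x+y_1,\qquad\int_M(P_2'-\mu^*b,a)=\bar x+y_2 .
\]
So (\ref{CS1}) follows from (\ref{main}) and the Cauchy-Schwarz inequality. Next, $|y_k|\leq\int_M|\nu_k||a||b|$. By Lemma \ref{third},
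\[
|y_1|^2\leq E^+\int_M|\nu_1|^2|b|^2\leq3E^+\int_MD(\nu_1)|b|^2,
\]
and in the same way $|y_2|^2\leq3E^-\int_MD(\nu_2)|a|^2$. This gives (\ref{CS2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We restrict to a disc $(z(s),Y(s))$, holomorphic in case (i) and as in the statement in case (ii). Any point of the disc can be taken as $s=0$. In both cases $\tau=0$, so $\p_s\p_{\bar s}E^-\geq0$. Recall that $E=2E^-+\kappa=2E^+-\kappa$. We shall use the elementary inequality
\begin{equation}\label{elem}
|p|^2+\tfrac13|q|^2\geq\tfrac14|p+q|^2\qquad(p,q\in\mb C).
\end{equation}

(i) Here $\nu_2=0$, so $y_2=0$ and $\p_sE^-=x+y_1$. If $E^\pm>0$, Lemma \ref{CS} and (\ref{elem}) give
\begin{equation}\label{holo}
\p_s\p_{\bar s}E^-\geq\Big(\frac1{E^-}+\frac1{4E^+}\Big)|\p_sE^-|^2 .
\end{equation}
The factor in brackets is at least $9/(4E)$, by the Cauchy-Schwarz inequality. Therefore
\[
E^-\,\p_s\p_{\bar s}E^-\geq|\p_sE^-|^2,\qquad E\,\p_s\p_{\bar s}E\geq\tfrac98|\p_sE|^2 .
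\]
These two inequalities also hold where $E^+$ or $E^-$ vanishes, because such a point is a minimum of $E$ and $\p_sE=0$ there. The second one says that $-E^{-1/8}$ is subharmonic, and it implies that $\log E$ is subharmonic. The first one says that $\log E^-$ is subharmonic where it is finite. Since $\log E^-$ is continuous with values in $[-\infty,\infty)$, it satisfies the local sub-mean value inequality everywhere. It is not identically $-\infty$ on $B\times\mc T$, because $I>0$ when $\nu_1=\nu_2\neq0$.

(ii) If $E^\pm>0$, we group the terms of (\ref{CS1}) and (\ref{CS2}) by their denominators and apply (\ref{elem}) to each group. This gives
\[
\p_s\p_{\bar s}E^-\geq\frac14\Big(\frac1{E^-}+\frac1{E^+}\Big)|x+y_1+\bar y_2|^2\geq\frac{|\p_sE^-|^2}{E}.
\]
Hence $E\,\p_s\p_{\bar s}E\geq\frac12|\p_sE|^2$, and as before this remains true where $E^+E^-=0$. So $E^{1/2}$ is subharmonic.
\end{proof}

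\section{The minimum principle}\label{sec3}

In this section $(u_0)_*\pi_1(\mc X_z)$ has finite index in $\pi_1(\Sigma)$. For fixed $z$, the following lemma is essentially in \cite{Yam,KWZ1}.

\begin{lemma}\label{proper}
For each $z$, the function $E(z,\cdot)$ is proper on $\mc T$ and has exactly one critical point $Y_*(z)$, which is its minimum. The map $Y_*:B\to\mc T$ is smooth.
\end{lemma}

\begin{proof}
Choose finitely many simple closed curves that fill $\Sigma$. A positive power of each of them is freely homotopic to the image under $u_0$ of a fixed smooth loop in $\mc X_z$. By Theorem \ref{known} (ii), the sum of their lengths in $Y$ is at most $C'E(z,Y)^{1/2}$, with $C'$ independent of $Y$. This sum is a proper function on $\mc T$ \cite[Lemma 3.1]{Ker}. So $E(z,\cdot)$ is proper, and it attains its minimum.

Let $\gamma$ be a Weil-Petersson geodesic with $\dot\gamma(0)=\nu\neq0$. Take $z(s)$ constant and $Y(s)=\gamma(s+\bar s)$. Then $\nu_1=\nu_2=\nu$ and $\tau=0$, so (\ref{main}) and Lemma \ref{third} give
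\[
\frac{d^2}{dt^2}\Big|_{t=0}E^-(z,\gamma(t))\geq\int_MD(\nu)|du|^2>0 .
\]
Any two points of $\mc T$ are joined by a geodesic \cite{Wolpert}. Hence the critical point is unique, and it is non-degenerate. Its smooth dependence on $z$ follows from the implicit function theorem.
\end{proof}

The map $Y_*$ has no reason to be holomorphic or harmonic. But its second derivatives enter (\ref{main}) only through $d_YE^-$, which vanishes at a minimum.

\begin{prop}\label{minLevi}
Let $z(s)$ be a holomorphic disc in $B$, and let $\nu_1,\nu_2$ be defined by (\ref{nus}) for $Y(s)=Y_*(z(s))$. At $s=0$ we have $\p_s\p_{\bar s}m^-\geq I$. If $m^+$ and $m^-$ are positive there, then
\begin{equation}\label{mineq}
\p_s\p_{\bar s}m^-\geq\Big(\frac1{m^-}+\frac1{m^+}\Big)|\p_sm^-|^2+I .
\end{equation}
\end{prop}

\begin{proof}
We have $m^\pm(z(s))=E^\pm(z(s),Y(s))$ and $d_YE^-=0$ at $s=0$, so Lemma \ref{CS} applies. Using (\ref{dY}) for $\nu_k$ and $\sqrt{-1}\,\nu_k$, we get $y_1=y_2=0$. Thus $\p_sm^-=x$ by Proposition \ref{first}, and (\ref{mineq}) is (\ref{CS1}).
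\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The statements on $Y_*$ are Lemma \ref{proper}. Note that $m=2m^-+\kappa$ and $m^+=m^-+\kappa$.

(i) Since $1/m^-+1/m^+\geq4/m$, inequality (\ref{mineq}) gives $m\,\p_s\p_{\bar s}m\geq2|\p_sm|^2$. This also holds where $m^+m^-=0$, since there $\p_sm=0$ and $\p_s\p_{\bar s}m\geq0$. So $-1/m$ is plurisubharmonic. The functions $\log m$ and $m$ are increasing convex functions of $-1/m$.

(ii) If $\kappa>0$, then $0\leq m^-<m^+$. Where $m^->0$, (\ref{mineq}) gives
\[
\p_s\p_{\bar s}\log\frac{m^-}{m^+}=\Big(\frac1{m^-}-\frac1{m^+}\Big)\Big(\p_s\p_{\bar s}m^--\Big(\frac1{m^-}+\frac1{m^+}\Big)|\p_sm^-|^2\Big)\geq0 .
\]
At the other points the function is continuous with value $-\infty$, so the sub-mean value inequality is trivial. Finally $m^-(z)=\min_YE^-(z,Y)$. A holomorphic map minimizes energy in its class by (\ref{kappa}), so this minimum is zero exactly when the class contains a holomorphic map to some $Y$.

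(iii) If $m$ is constant, so are $m^+$ and $m^-$. By Proposition \ref{minLevi}, $I=0$ for every holomorphic disc in $B$. By (\ref{I}) and Lemma \ref{third}, it follows that $\nu_1=0$ if $m^->0$, and that $\nu_2=0$ if $m^+>0$. So if both constants are positive, $dY_*=0$ and $Y_*$ is constant. Otherwise exactly one of them vanishes. Reversing the orientation of $\Sigma$ interchanges them, so we may assume that $m^-=0$ and $m^+>0$. Then all the harmonic maps $\mc X_z\to Y_*(z)$ are holomorphic. Also $\nu_2=0$ for every disc, which means that $Y_*$ is holomorphic.
\end{proof}

\begin{rem}
When $\kappa>0$, the Levi form of $m$ bounds the failure of $Y_*$ to be holomorphic. Indeed, the form $D(\nu_2)\,dA$ on $\Sigma$ is cohomologous to $\|\nu_2\|_{WP}^2\,dA/(2\pi|\chi(\Sigma)|)$, and $I\geq\int_MD(\nu_2)(|a|^2-|b|^2)$. So (\ref{wedge}), (\ref{kappa}) and Proposition \ref{minLevi} give
\[
\frac{\p^2m}{\p s\p\bar s}\geq\frac{\kappa}{\pi|\chi(\Sigma)|}\Big\|\frac{\p Y_*}{\p\bar s}\Big\|_{WP}^2 .
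\]
For maps of degree $d$ between surfaces the constant is $2d$, whatever the genera are.
\end{rem}

\section{Holomorphic realization of surface bundles}\label{sec4}

\subsection{The Siu-Beauville theorem for families}
The extended mapping class group $\Mod^\pm(\Sigma)$ acts on $\mc T$, viewed as the space of isotopy classes of hyperbolic metrics, with finite stabilizers. Its orientation preserving subgroup $\Mod(\Sigma)$ acts holomorphically on $\mc T$ and on the Teichm\"uller curve $\mc C\to\mc T$. The identity component of $\operatorname{Diff}(\Sigma)$ is contractible \cite{EE}. Hence two smooth $\Sigma$-bundles over $B$ with the same monodromy homomorphism are isomorphic, by an isomorphism which respects the markings of the fiber over the base point.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\beta:\pi_1(B)\to\Mod^\pm(\Sigma)$ be the monodromy of $\mc Y$. Pull $\mc X$ and $\mc Y$ back to the universal cover $\tilde B$. The fibers of $\mc Y$ then have markings $\varphi_z:\mc Y_z\to\Sigma$, defined up to isotopy and locally constant in $z\in\tilde B$, with $\varphi_{\gamma z}=\beta(\gamma)\varphi_z$. The homotopy classes $[u_0]_z=[\varphi_z\circ F|_{\mc X_z}]$ are locally constant, and
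\begin{equation}\label{equiv}
[u_0]_{\gamma z}=\beta(\gamma)[u_0]_z\qquad(\gamma\in\pi_1(B)).
\end{equation}
Therefore the energy function on $\tilde B\times\mc T$ satisfies $E(\gamma z,\beta(\gamma)Y)=E(z,Y)$. It follows that
\[
m(\gamma z)=m(z),\qquad Y_*(\gamma z)=\beta(\gamma)Y_*(z).
\]

By Theorem \ref{thmB} (i), $-1/m$ descends to a negative plurisubharmonic function on $B$. Since $B$ is Liouville, $m$ is constant. The map $Y_*$ is not constant, since the infinite group $\beta(\pi_1(B))$ fixes no point of $\mc T$. By Theorem \ref{thmB} (iii) we can orient $\Sigma$ so that $Y_*$ and all the harmonic maps $u_z:\mc X_z\to Y_*(z)$ are holomorphic. Then $\kappa=m>0$. If some $\beta(\gamma)$ reversed the orientation, (\ref{kappa}) and (\ref{equiv}) would give $\kappa=-\kappa$. So $\beta$ takes values in $\Mod(\Sigma)$, and
\[
\mc Y'=(Y_*)^*\mc C/\pi_1(B)\longrightarrow B
\]
is a holomorphic family of Riemann surfaces with monodromy $\beta$. By Theorem \ref{known} (i), the maps $u_z$ are equivariant and depend smoothly on $z$. They define a smooth map $U:\mc X\to\mc Y'$ over $B$ which is holomorphic on each fiber.

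We claim that $U$ is holomorphic. In local holomorphic coordinates $(z,w)$ on $\mc X$ and $(z,v)$ on $\mc Y'$, it is given by a function $v=U(z,w)$ which is holomorphic in $w$. For this reason the expression
\[
\frac{\p U}{\p\bar z^\alpha}\,\frac{\p}{\p v}
\]
does not depend on the choice of the coordinates $w$ and $v$, and it is holomorphic in $w$. So for each $z$ and $\alpha$ it is a holomorphic section of $L=u_z^*TY_*(z)$ over $\mc X_z$. But
\[
\int_{\mc X_z}c_1(L)\wedge\frac{\omega^{n-1}}{(n-1)!}=-\frac{\kappa}{2\pi}<0,
\]
so this section vanishes. This proves the claim.

Finally, we identify $\mc Y$ with $\mc Y'$ by a bundle isomorphism respecting the markings. This gives the complex structure on $\mc Y$, and by construction $U$ is homotopic to $F$ on every fiber.
\end{proof}

\begin{rem}\label{remgroup}
The construction of $\mc Y'$ and $U$ uses only the equivariance (\ref{equiv}), so it has the following group-theoretic form. Let $\psi:\pi_1(\mc X_z)\to\pi_1(\Sigma)$ be a surjection whose kernel is preserved by the monodromy of $\mc X\to B$. Then $\pi_1(B)$ maps to $\operatorname{Out}(\pi_1(\Sigma))=\Mod^\pm(\Sigma)$, and the homotopy classes defined by $\psi$ satisfy (\ref{equiv}). If $B$ is Liouville, then either the image of $\pi_1(B)$ is finite, or $\psi$ is induced by a holomorphic map from $\mc X$ to a holomorphic family of curves over $B$ of the same genus as $\Sigma$.
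\end{rem}

\subsection{Domination by K\"ahler manifolds}
We need the factorization theorem of Siu and Carlson-Toledo \cite{Siu2}, \cite[Section 7]{CT}. It states that a harmonic map from a compact K\"ahler manifold to a closed hyperbolic surface, of rank two at some point, is the composition of a holomorphic map onto a compact Riemann surface $C$ and a harmonic map defined on $C$. By Stein factorization, the holomorphic map can be taken to have connected fibers.

\begin{proof}[Proof of Corollary \ref{corD}]
Let $p:N\to S$ be the projection. Denote by $e$ the Euler class of the vertical tangent bundle of $N$, or of a pull-back of $N$, and by $\eta_S$ the positive generator of $H^2(S,\mb Z)$. Then $e\cup p^*\eta_S$ spans $H^4(N,\mb R)$.

Suppose that $c^*N\to C$ is a holomorphic family and $\deg c\neq0$. The curvature form of the relative canonical bundle, for the fiberwise hyperbolic metrics, is positive on the fibers. Adding a large multiple of a K\"ahler form of $C$ gives a K\"ahler form on $c^*N$. The natural map $c^*N\to N$ has degree $\pm\deg c$, so $N$ is dominated by a compact K\"ahler surface.

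Conversely, let $K$ be a connected compact K\"ahler manifold, and let $f:K\to N$ satisfy $f^*(e\cup p^*\eta_S)\neq0$. Then $(pf)^*\eta_S\neq0$, so a harmonic map homotopic to $pf$, for any hyperbolic metric on $S$, has rank two somewhere. Hence $pf$ is homotopic to $c\circ\pi$, where $\pi:K\to C$ is holomorphic with connected fibers and $\deg c\neq0$. By the homotopy lifting property we may assume that $pf=c\circ\pi$. Then $f$ factors through a map $F:K\to c^*N$ over $C$, and
\[
0\neq f^*(e\cup p^*\eta_S)=(\deg c)\,F^*e\cup\pi^*\eta_C .
\]
The class $\pi^*\eta_C$ is Poincar\'e dual to a regular fiber $K_z$ of $\pi$. So the restriction of $F^*e$ to $K_z$ is not zero, that is, $F:K_z\to\Sigma$ is non-zero on $H^2(\Sigma,\mb R)$. An infinite cover of $\Sigma$ has no second cohomology, so $F_*\pi_1(K_z)$ has finite index.

Let $C^\circ\subset C$ be the set of regular values of $\pi$. It is Liouville, and $\pi$ is a K\"ahler family over it. The monodromy of $c^*N$ over $C^\circ$ is infinite, because the image of $\pi_1(C^\circ)$ in $\pi_1(S)$ has finite index. By Theorem \ref{thmC}, the bundle $c^*N$ is a holomorphic family over $C^\circ$.

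The monodromy around each point of $C\setminus C^\circ$ is trivial. So near such a point the family is given by a holomorphic map $Y(s)$ from a punctured disc to $\mc T$. To see that this map extends, fix $X_0\in\mc T$, and let $E_0(Y)$ be the energy of the harmonic map $X_0\to Y$ homotopic to the identity. By Theorem \ref{thmA} (i), $-E_0(Y(s))^{-1/8}$ is a negative subharmonic function on the punctured disc. It therefore extends subharmonically over $0$, and by the maximum principle it is bounded above near $0$ by a negative constant. By Lemma \ref{proper}, $Y(s)$ stays in a compact subset of $\mc T$. Since $\mc T$ is biholomorphic to a bounded domain, $Y(s)$ extends holomorphically over $0$ with values in $\mc T$. We obtain a holomorphic family over $C$ with the same monodromy as $c^*N$, and so smoothly isomorphic to $c^*N$.

It remains to consider the signature. By Hirzebruch's theorem, $3\operatorname{sign}(N)=\int_Ne^2$. Also
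\[
\int_{c^*N}e^2=\pm(\deg c)\int_Ne^2 .
\]
For the complex orientation, the left side is the self-intersection number of the relative canonical bundle. The family has infinite monodromy, so it is not isotrivial, and this number is positive by Arakelov's theorem \cite{Ara}. Hence $\operatorname{sign}(N)\neq0$.
\end{proof}

\end{document}
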